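\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HA}{\mathcal{H}_{\cA}}
\newcommand{\HC}{\mathcal{H}_{\cC}}
\newcommand{\pC}{\pi_{\cC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\LL}{\mathrm{L}}
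\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Quotient functors in higher Auslander-Reiten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias Uribe and Backelin attached to a subcategory $\cC$ of an abelian category $\cA$ the heart $\HC$ of a $t$-structure on $\operatorname{K}^-(\cC)$. They proved that $\HC$ is a quotient of $\HA$ when $\cA=\md(R)$ for an artin algebra $R$ and $\cC$ is functorially finite. We determine when this conclusion holds. For any $\cA$ with enough injectives it holds if and only if the relative extension functors $\Ext^1_\cC(-,A)$ are finitely generated, and it always holds for maximal $n$-orthogonal subcategories. Over an artin algebra it is equivalent to covariant finiteness of $\cC$, and we classify all quotients of $\HA$.

Over an arbitrary ring it holds for $\cC=\Add M$ when $M$ is pure-projective, and it forces $M$ to be locally pure-projective. We deduce that a large cluster tilting module is a direct sum of finitely presented modules. We also deduce, in ZFC, that for an uncountable regular cardinal $\lambda$ only pure semisimple rings have enough $\lambda$-pure-injective modules.
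\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $\cA$ be an abelian category and $\cC$ an \emph{$\cA$-approximating} subcategory, meaning that every object of $\cA$ has an epimorphic right $\cC$-approximation. Arias Uribe and Backelin \cite{AB} constructed a $t$-structure on $\operatorname{K}^-(\cC)$, with heart $\HC$, and an exact functor $\pC:\HA\to\HC$. Classical Auslander-Reiten (AR) sequences are simple objects of $\HA$, see \cite{BJ}, and Iyama's higher AR sequences \cite{I} are simple objects of $\HC$.

The two theories are related by \cite[Theorem 4.5]{AB}. It states that if $\cA=\md(R)$ for an artin algebra $R$ and $\cC$ is functorially finite, then $\pC$ is a \emph{quotient functor}, i.e.\ it has a fully faithful right adjoint. Ogawa \cite{O} extended this to functorially finite subcategories of dualizing varieties and completed $\pC$ to a recollement. Both proofs rest on the standard duality, and both give a sufficient condition only. (The recollement of \cite{AHK} exists over coherent rings, but concerns a different functor, $\HC\to\cA$.) In this paper we give necessary and sufficient conditions, and we do not assume a duality.

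\subsection{}
Let $\Ext^1_\cC(X,A)$ be the group of extensions of $X$ by $A$ that stay exact under $\Hom(\cC,-)$. Our general result, Theorem \ref{general thm}, contains the following.

\medskip
\noindent\emph{In any abelian category, $\pC$ is a quotient functor if $\Ext^1_\cC(-,A)$ is finitely generated for every $A\in\cA$. If $\cA$ has enough injectives the converse holds.}
\medskip

Functorial finiteness is not the right hypothesis in this generality. The statement of \cite{AB} becomes false for finitely generated modules over a noetherian algebra (Example \ref{noetherian ex}), and for all modules over an artin algebra (Example \ref{generic ex}). In the setting of Iyama's theory, on the other hand, no finiteness assumption on $\cA$ is needed: $\pC$ is a quotient functor for every maximal $n$-orthogonal subcategory of every abelian category with enough injectives (Theorem \ref{orthogonal thm}).

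\subsection{}
In Section \ref{artin section} we return to $\cA=\md(R)$ with $R$ an artin algebra. For any contravariantly finite $\cC$ we determine all injectives of $\HC$ and prove (Theorem \ref{artin thm}) that
\[
\pC \text{ is a quotient functor}\iff \HC\text{ has enough injectives}\iff\cC\text{ is covariantly finite}.
\]
This gives the optimal form of \cite[Proposition 4.3]{AB}, which is noted there not to be optimal. It is the counterpart for hearts of the theorem of Auslander and Solberg \cite{AS} on relative homology with enough projectives and injectives. We also show that the quotients of $\HA$ correspond bijectively to the covariantly finite subcategories, and that those belonging to a recollement are exactly the $\HC$ with $\cC$ functorially finite (Theorem \ref{classification thm}).

\subsection{}
In Section \ref{large section} we take $\cA=\Mod(R)$ for an arbitrary ring and $\cC=\Add M$ for a generator $M$. Theorem \ref{large thm} shows that $\pC$ is a quotient functor if $M$ is pure-projective, and only if $M$ is locally pure-projective. The answer is exactly ``$M$ is pure-projective'' when $\cC$ is functorially finite, and also when $M$ is a direct sum of countably generated modules.

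The sufficiency builds on Warfield's relative purity \cite{W}. For the necessity we use the tree modules and the counting argument with which \v{S}aroch \cite{S} proved that right almost split maps end in finitely presented modules. He also applies them to morphisms determined by objects, in \cite[Section 5]{S}. Our additional step is to apply them to the largest subfunctor of $\Hom(-,N)$ with a suitably prescribed restriction to $\cC$.

There are two applications. First, if $\Add M$ is maximal $n$-orthogonal in $\Mod(R)$, then $M$ is a direct sum of finitely presented modules, with only finitely many isomorphism types when $R$ is an artin algebra (Corollary \ref{cluster cor}). Ebrahimi and Nasr-Isfahani \cite{EN} obtained this finiteness for $M$ built from a cluster tilting subcategory of $\md(R)$. Second, for an uncountable regular cardinal $\lambda$ there are enough $\lambda$-pure-injective modules only when $R$ is pure semisimple (Corollary \ref{lambda cor}). Cort\'es-Izurdiaga and \v{S}aroch \cite{CS}, extending \cite{ST}, proved this assuming that $0^\sharp$ does not exist. Our proof is in ZFC.

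One case remains undecided. For a completely arbitrary $M$ we do not know whether the necessary condition ``locally pure-projective'' can be replaced by ``pure-projective''.

\section{Preliminaries}
\subsection{Terminology}
Throughout, $\cA$ is an abelian category, not necessarily small. Subcategories are full, additive, and closed under isomorphisms and direct summands. A \emph{right $\cC$-approximation} of $X$ is a morphism $C\to X$, $C\in\cC$, through which all morphisms from objects of $\cC$ to $X$ factor. If these always exist, $\cC$ is \emph{contravariantly finite}. Left approximations and \emph{covariantly finite} subcategories are defined dually, and \emph{functorially finite} means both. In \cite{AB} the last term also requires right approximations to be epimorphisms and left approximations to be monomorphisms. We do not require this, but Examples \ref{noetherian ex} and \ref{generic ex} satisfy it.

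A functor on $\cC$ means a contravariant additive functor to abelian groups, and we write $\PP_X=\Hom(-,X)$. A functor on $\cC$ is \emph{finitely generated} if it is a quotient of some $\PP_C$, and \emph{coherent} if it is the cokernel of some $\PP_{C'}\to\PP_C$, with $C,C'\in\cC$. If $\cC$ is contravariantly finite, for instance if $\cC=\cA$, then it has weak kernels. In that case coherent functors are closed under kernels, cokernels and extensions, and finitely generated subfunctors of coherent functors are coherent, see \cite{Au}.

\subsection{The heart}
By \cite[Section 3.7]{AB}, $\HC$ is equivalent to the category of coherent functors on $\cC$, and $\pC$ becomes restriction from $\cA$ to $\cC$. We take this as the definition. It makes sense for any contravariantly finite $\cC$. Extending presentations from $\cC$ to $\cA$ gives a left adjoint of $\pC$ and shows that every object of $\HC$ is a restriction.

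For $F\in\HC$ and $i\geq0$ define functors on $\cA$ by
\[
\sigma^iF(X)=\Ext^i_{\HC}(\pC\PP_X,F),\qquad \sigma F=\sigma^0F .
\]
They need not be coherent. We have $\sigma F|_\cC=F$ and
\begin{equation}\label{adjunction}
\Hom(G,\sigma F)\cong\Hom(\pC G,F),\qquad G\in\HA,
\end{equation}
since this holds for $G=\PP_X$ and both sides take cokernels to kernels. Any right adjoint of $\pC$ must be given by $\sigma$, by Yoneda's lemma. Hence:

\begin{lem}\label{sigma lem}
$\pC$ is a quotient functor if and only if $\sigma F$ is coherent for all $F\in\HC$.
\end{lem}

If $\phi:\pC G\to F$ is a morphism, the kernel of the corresponding $G\to\sigma F$ is
\begin{equation}\label{kernel}
X\mapsto\{\xi\in G(X)\mid \phi(c^*\xi)=0\text{ for all } c:C\to X \text{ with } C\in\cC\}.
\end{equation}
In particular, the functor \eqref{kernel} is coherent whenever $\pC$ is a quotient functor.

\subsection{Relative extensions}
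Let $\cC$ be $\cA$-approximating. A short exact sequence is \emph{$\cC$-exact} if $\Hom(C,-)$ keeps it exact for all $C\in\cC$. Each $X$ has a $\cC$-exact sequence $0\to\Omega_\cC X\to C\to X\to0$ with $C\in\cC$. Iterating gives a $\cC$-resolution $X_\cC\to X$, which is a projective resolution of $\pC\PP_X$. Put
\[
\Ext^i_\cC(X,A)=\sigma^i(\pC\PP_A)(X)=H^i\Hom(X_\cC,A).
\]
Then $\Ext^0_\cC=\Hom$, so $X\mapsto\pC\PP_X$ is fully faithful. The group $\Ext^1_\cC(X,A)\subseteq\Ext^1_\cA(X,A)$ consists of the $\cC$-exact extensions, and $\Ext_\cC^{i+1}(X,-)\cong\Ext_\cC^{i}(\Omega_\cC X,-)$ for $i\geq1$. A $\cC$-exact sequence induces long exact sequences of these groups.

\section{The quotient functor for an arbitrary abelian category}
In this section $\cC$ is $\cA$-approximating.

\subsection{}
Call $F\in\HC$ \emph{good} if $\sigma^iF$ is coherent for all $i\geq 0$.

\begin{lem}\label{good lem}
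If $0\to F'\to F\to F''\to0$ is exact and $F'$ and $F$ are good, then $F''$ is good.
\end{lem}
\begin{proof}
The functor $\sigma^iF''$ is an extension of $\Ker(\sigma^{i+1}F'\to\sigma^{i+1}F)$ by $\Coker(\sigma^iF'\to\sigma^iF)$.
\end{proof}

Every $F\in\HC$ fits into an exact sequence
\begin{equation}\label{resolution}
0\to\pC\PP_K\to\PP_{C'}\to\PP_C\to F\to0,
\end{equation}
where $C,C'\in\cC$ and $K$ is the kernel in $\cA$ of a morphism $C'\to C$.

\begin{theorem}\label{general thm}
Consider the following conditions.
\begin{enumerate}
\item $\pC$ is a quotient functor.
\item Each $F\in\HC$ receives a morphism $\pC\PP_X\to F$, $X\in\cA$, through which all morphisms $\pC\PP_Y\to F$, $Y\in\cA$, factor.
\item For each $A\in\cA$ the functor $\Ext^1_\cC(-,A)$ is finitely generated.
\item For each $A\in\cA$ there is a $\cC$-exact sequence $0\to A\to D\to Z\to0$ with $\Ext^1_\cC(-,D)=0$.
\end{enumerate}

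\textbf{i)} We always have $(4)\Rightarrow(3)\Rightarrow(1)\Leftrightarrow(2)$.

\textbf{ii)} If $\cA$ has enough injectives, then $(1)\Rightarrow(3)$.

\textbf{iii)} If $\cA$ is a Krull-Schmidt category, then $(3)\Rightarrow(4)$.
\end{theorem}
\begin{proof}
\textbf{i)} Condition (2) says that every $\sigma F$ is finitely generated, so it follows from (1). Conversely, assume (2), choose $\pC\PP_X\to F$ as there, and let $F'$ be its kernel. Since $\sigma$ is left exact and $\sigma\pC\PP_X=\PP_X$, the sequence $0\to\sigma F'\to\PP_X\to\sigma F\to0$ is exact. As $\sigma F'$ is finitely generated, $\sigma F$ is coherent.

A sequence as in (4) gives an epimorphism $\PP_Z\to\Ext^1_\cC(-,A)$, so (4) implies (3).

Assume (3). We show by induction on $i\geq1$ that $\Ext^i_\cC(-,A)$ is coherent for all $A$. Let $0\to A\to D\to Z\to0$ be a generator of $\Ext^1_\cC(-,A)$. Then
\[
\PP_D\to\PP_Z\to\Ext^1_\cC(-,A)\to0
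\]
is exact, which is the case $i=1$. It also follows that $\Ext^1_\cC(-,A)\to\Ext^1_\cC(-,D)$ is zero. By dimension shifting in the first variable, $\Ext^j_\cC(-,A)\to\Ext^j_\cC(-,D)$ is zero for all $j\geq1$. Hence
\[
\Ext^i_\cC(-,D)\to\Ext^i_\cC(-,Z)\to\Ext^{i+1}_\cC(-,A)\to0
\]
is exact, which is the induction step. Thus every $\pC\PP_A$ is good. By \eqref{resolution} and Lemma \ref{good lem} every $F\in\HC$ is good, and (1) follows from Lemma \ref{sigma lem}.

\medskip
\noindent\textbf{ii)} Embed $A$ in an injective $I$. Then $G=\Ext^1_\cA(-,A)$ is the cokernel of $\PP_I\to\PP_{I/A}$, so it is coherent. For $\phi$ the identity of $\pC G$, the functor \eqref{kernel} is $\Ext^1_\cC(-,A)$. It is therefore coherent.

\medskip
\noindent\textbf{iii)} Over a Krull-Schmidt category finitely generated functors have projective covers. So $\Ext^1_\cC(-,A)$ has a generator $\delta:0\to A\to D\to Z\to0$ such that every endomorphism of $Z$ fixing $\delta$ is invertible. Let $0\to D\to Y\to X\to0$ be $\cC$-exact. Then $0\to A\to Y\to Y/A\to0$ is $\cC$-exact too: a morphism $C\to Y/A$ can be corrected by one that lifts to $Y$ so as to land in $Z$, and then it lifts to $D$. This sequence is therefore a pullback of $\delta$, so there is $r:Y\to D$ which is the identity on $A$. The endomorphism of $Z$ induced by $r|_D$ fixes $\delta$. Hence $r|_D$ is invertible and $D\to Y$ splits.
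\end{proof}

\begin{rem}
Condition (4) is the situation of a balanced pair in the sense of Chen \cite{Ch}. The assumption in \textbf{ii)} cannot be omitted. If $\cA=\md(\Z)$ and $\cC$ consists of the free groups, then $\HC\cong\cA$ and $\sigma$ is the Yoneda embedding, so (1) holds. But $\Ext^1(-,\Z)$ is not finitely generated, since its values are finite groups of unbounded exponent.
\end{rem}

\subsection{AR sequences}
Let $Z\in\cA$ have a local endomorphism ring, and let $\LL_Z$ be the simple functor on $\cA$ obtained from $\PP_Z$ by dividing out the morphisms that are not split epimorphisms. It is coherent exactly when a right almost split morphism of $\cA$ ends in $Z$. For $Z\in\cC$, likewise, $\LL_Z|_\cC$ is coherent exactly when a right almost split morphism of $\cC$ ends in $Z$. The higher AR sequences of \cite{AB} are projective resolutions of such restrictions. When $\pC$ is a quotient functor they all come from $\cA$.

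\begin{proposition}\label{simples prop}
Assume that $\pC$ is a quotient functor, and let $Z\in\cC$ have a local endomorphism ring. Then $\LL_Z|_\cC$ is coherent if and only if $\LL_Z$ is coherent.
\end{proposition}
\begin{proof}
Restrictions of coherent functors are coherent. Conversely, apply \eqref{kernel} to $\PP_Z\to\LL_Z|_\cC$. We find that the morphisms $f:X\to Z$ such that no composite $C\to X\to Z$, $C\in\cC$, is a split epimorphism form a coherent functor. Since $Z\in\cC$, these are just the $f$ that are not split epimorphisms.
\end{proof}

\subsection{}
We now show that functorial finiteness does not suffice over a noetherian algebra.

\begin{example}\label{noetherian ex}
Let $\cA$ be the category of homomorphisms $X=(x:X_1\to X_2)$ of finitely generated abelian groups. This is $\md(R)$ for the ring $R$ of triangular $2\times2$ matrices over $\Z$. Let $\cC$ consist of the direct sums of objects of the forms $(Y\xrightarrow{1}Y)$, $(0\to Y)$ and $(Y\to0)$. The natural morphisms
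\begin{gather*}
(X_1\xrightarrow{1}X_1)\oplus(0\to X_2)\oplus(\Ker x\to0)\longrightarrow X,\\
X\longrightarrow(X_2\xrightarrow{1}X_2)\oplus(X_1\to0)\oplus(0\to\Coker x)
\end{gather*}
are an epimorphic right and a monomorphic left approximation. We claim that $\pC$ is not a quotient functor.

Put $G(X)=\Hom(\Ker x,\Z)$. Its restriction $F$ to $\cC$ is the cokernel of $\PP_{(\Z\xrightarrow{1}\Z)}\to\PP_{(\Z\to0)}$, so $F\in\HC$. The functor $X\mapsto\Ker x=\Hom((\Z\to0),X)$ is exact on $\cC$-resolutions, so $G=\sigma F$. Suppose that $G$ is generated by $u\in G(X)$. Let $e$ be the exponent of the torsion subgroup of $X_2$ and put $m=2e$. The element of $G(\Z\to\Z/m)$ that sends $m$ to $1$ is a pullback of $u$. So there is $y\in X_1$ with $my\in\Ker x$ and $u(my)=1$. But then $x(y)$ is torsion, so $ey\in\Ker x$ and $u(my)=2u(ey)$ is even. This contradiction proves the claim.
\end{example}

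\section{The quotient functor when $\cA=\md(R)$}\label{artin section}
In this section $R$ is an artin algebra with standard duality $\Dd$, and $\cA=\md(R)$. Put $\Ss\PP_X=\Dd\Hom(X,-)$, so that
\begin{equation}\label{serre}
\Hom(G,\Ss\PP_X)\cong\Dd G(X),\qquad G\in\HA.
\end{equation}
We use the following results of Auslander and Reiten \cite{AR}, see also \cite{BJ}. The category $\HA$ has projective covers and injective hulls, and its injectives are the $\Ss\PP_X$. For $X$ indecomposable, $\LL_X$ is coherent, with projective cover $\PP_X$ and injective hull $\Ss\PP_X$. Consequently, for any subcategory $\cC$:
\begin{itemize}
\item[$(*)$] if $G\in\HA$ contains no $\LL_X$ with $X\notin\cC$, its injective hull is $\Ss\PP_C$ for some $C\in\cC$.
\end{itemize}
Dualizing also shows that a morphism $X\to C$, $C\in\cC$, is a left $\cC$-approximation if and only if $\Ss\PP_X\to\Ss\PP_C$ is injective on $\cC$.

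\subsection{Injectives}
\begin{theorem}\label{artin thm}
Let $\cC\subseteq\md(R)$ be contravariantly finite.

\textbf{i)} The injectives of $\HC$ are precisely the objects $\pC\Ss\PP_C$ with $C\in\cC$.

\textbf{ii)} The following are equivalent: $(1)$ $\pC$ is a quotient functor; $(2)$ $\HC$ has enough injectives; $(3)$ $\cC$ is covariantly finite.
\end{theorem}
\begin{proof}
\textbf{i)} For $C\in\cC$ we have $\Hom(F,\pC\Ss\PP_C)\cong\Dd F(C)$, so $\pC\Ss\PP_C$ is injective.

Let $E\in\HC$ be any injective. We first show that $\sigma E$ is coherent. The module $\sigma E(\Dd R)$ is finitely generated over the center of $R$, hence finitely presented over $\End(\Dd R)$. So there are injective modules $I,I'$ and a complex
\begin{equation}\label{presentation}
\PP_{I'}\to\PP_I\to\sigma E\to0
\end{equation}
which is exact on injective modules. If $0\to X\to J^0\to J^1$ is an injective copresentation, each of the three functors $G$ in \eqref{presentation} gives an exact sequence $G(J^1)\to G(J^0)\to G(X)\to0$. For $\sigma E$ this holds because $E$ is injective. Hence \eqref{presentation} is exact on every $X$.

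By \eqref{adjunction}, $\sigma E$ is injective in $\HA$ and has no non-zero subobject vanishing on $\cC$. By $(*)$ we get $\sigma E\cong\Ss\PP_C$ with $C\in\cC$, and so $E\cong\pC\Ss\PP_C$.

\medskip
\noindent\textbf{ii)} $(1)\Rightarrow(2)$. For $F\in\HC$ the coherent functor $\sigma F$ has no non-zero subobject vanishing on $\cC$. By $(*)$ it embeds in some $\Ss\PP_C$, $C\in\cC$. Now restrict to $\cC$.

$(2)\Rightarrow(1)$. If $0\to F\to E^0\to E^1$ is an injective copresentation, then $\sigma F$ is the kernel of $\sigma E^0\to\sigma E^1$. These functors are coherent by the proof of \textbf{i)}.

$(2)\Rightarrow(3)$. Let $X\in\cA$. By \textbf{i)} there is a monomorphism $\pC\Ss\PP_X\to\pC\Ss\PP_C$ with $C\in\cC$. Its dual is an epimorphism $\Hom(C,-)\to\Hom(X,-)$ of covariant functors on $\cC$, that is, a left approximation of $X$.

$(3)\Rightarrow(2)$. Write $F=\pC G$, embed $G$ in some $\Ss\PP_X$, and take a left approximation $X\to C$. Then $F\subseteq\pC\Ss\PP_X\subseteq\pC\Ss\PP_C$.
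\end{proof}

\begin{rem}
These conditions can fail. Over the Kronecker algebra, the direct sums of projective and preinjective modules form an $\cA$-approximating subcategory, because the preinjectives form a torsion class. A non-zero regular module has no left approximation, since it maps non-trivially to every indecomposable preinjective.
\end{rem}

\subsection{All quotients of $\HA$}
For any subcategory $\cC$ let $\cS_\cC\subseteq\HA$ be the Serre subcategory of functors vanishing on $\cC$. It determines $\cC$, since an indecomposable $X$ lies in $\cC$ if and only if $\LL_X\notin\cS_\cC$.

Recall Gabriel's criterion \cite[III.2]{G}. A Serre subcategory $\cS$ is the kernel of a quotient functor if and only if each object $G$ has a largest subobject $tG$ in $\cS$ and $G/tG$ embeds in an object $E$ with $\Hom(\cS,E)=\Ext^1(\cS,E)=0$.

\begin{theorem}\label{classification thm}
\textbf{i)} The map $\cC\mapsto\cS_\cC$ is a bijection from the covariantly finite subcategories of $\md(R)$ to the kernels of quotient functors defined on $\HA$.

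\textbf{ii)} The quotient functor with kernel $\cS_\cC$ has a left adjoint if and only if $\cC$ is functorially finite. In that case it is equivalent to $\pC$.
\end{theorem}
\begin{proof}
\textbf{i)} Let $\cC$ be covariantly finite and $G\in\HA$. Embed $G$ in some $\Ss\PP_X$ and take a left approximation $X\to C$. The kernel of $G\to\Ss\PP_C$ lies in $\cS_\cC$. The object $\Ss\PP_C$ is injective, and $\Hom(\cS_\cC,\Ss\PP_C)=0$ by \eqref{serre}. So Gabriel's criterion is satisfied.

Conversely, let $\cS$ be the kernel of a quotient functor. Let $\cC$ consist of the direct sums of indecomposables $X$ with $\LL_X\notin\cS$. If $G(X)\neq0$ for an indecomposable $X$, then $\LL_X$ is a subquotient of $G$. Hence $\cS\subseteq\cS_\cC$. For any $G$, the quotient $G/tG$ has no non-zero subobject in $\cS$, so by $(*)$ there is an exact sequence
\[
0\to tG\to G\to\Ss\PP_C,\qquad C\in\cC .
\]
If $G\in\cS_\cC$ the last map vanishes by \eqref{serre}, so $G\in\cS$. Thus $\cS=\cS_\cC$. Taking $G=\Ss\PP_X$ gives a morphism $\Ss\PP_X\to\Ss\PP_C$ which is injective on $\cC$, hence a left approximation $X\to C$.

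\medskip
\noindent\textbf{ii)} If $\cC$ is functorially finite, $\pC$ is a quotient functor by Theorem \ref{artin thm}. It has kernel $\cS_\cC$ and a left adjoint.

Conversely, suppose that the quotient functor $q$ has a left adjoint $l$, and let $X\in\cA$. The cokernel of the counit $lq\PP_X\to\PP_X$ lies in $\cS_\cC$. The object $lq\PP_X$ has no non-zero quotient in $\cS_\cC$, so its projective cover is $\PP_C$ with $C\in\cC$. The composite $\PP_C\to\PP_X$ is surjective on $\cC$, so $C\to X$ is a right approximation.
\end{proof}

\section{The quotient functor when $\cC$ is maximal $n$-orthogonal}
In this section $\cA$ is any abelian category with enough injectives, and $n\geq0$. We assume that $\cC$ is $\cA$-approximating and that
\begin{equation}\label{orthogonal}
\cC=\{X\in\cA\mid\Ext^i_\cA(\cC,X)=0\text{ for }1\leq i\leq n\}.
\end{equation}
This is one half of the definition of a maximal $n$-orthogonal, or $(n+1)$-cluster tilting, subcategory \cite{I}. We do not need the dual half.

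\begin{theorem}\label{orthogonal thm}
$\pC$ is a quotient functor. In particular, if $Z\in\cC$ has a local endomorphism ring, a right almost split morphism ending in $Z$ exists in $\cC$ if and only if one exists in $\cA$.
\end{theorem}
\begin{proof}
Let $X\in\cA$. As in \cite{I}, the long exact sequences for $0\to\Omega_\cC^{j+1}X\to C\to\Omega_\cC^jX\to0$ show, by induction on $j\leq n$, that $\Ext^i_\cA(\cC,\Omega^j_\cC X)=0$ for $1\leq i\leq j$. So $\Omega^n_\cC X\in\cC$, and $X$ has a $\cC$-resolution $X_\cC$ of length at most $n$. By \eqref{resolution}, every object of $\HC$ has a finite resolution by objects $\PP_C$, $C\in\cC$. In view of Lemmas \ref{sigma lem} and \ref{good lem} it is enough to show that these are good.

Fix $C\in\cC$. For $i>n$ we have $\Ext^i_\cC(-,C)=0$. In the spectral sequence
\[
E_1^{p,q}=\Ext^q_\cA(X_\cC^{-p},C)\Longrightarrow\Ext^{p+q}_\cA(X,C)
\]
the rows $1\leq q\leq n$ vanish. So the natural map $\Ext^i_\cC(X,C)\to\Ext^i_\cA(X,C)$ is an isomorphism for $i\leq n$. Finally, $\Ext^i_\cA(-,C)$ is coherent: for $i\geq1$ it is the cokernel of $\PP_{I^{i-1}}\to\PP_{Z^i}$, where $I^\bullet$ is an injective resolution of $C$ with cycles $Z^\bullet$. Thus $\PP_C$ is good. The last assertion is Proposition \ref{simples prop}.
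\end{proof}

\section{The quotient functor when $\cA=\Mod(R)$}\label{large section}
In this section $R$ is any ring and $\cA=\Mod(R)$ is the category of all left modules. We fix a generator $M$ and let $\cC=\Add M$ consist of the summands of direct sums of copies of $M$. It is $\cA$-approximating, by means of the maps $M^{(\Hom(M,X))}\to X$.

\subsection{}
A module is \emph{pure-projective} if it is a summand of a direct sum of finitely presented modules. It is \emph{locally pure-projective} if each of its finite subsets is fixed pointwise by an endomorphism that factors through a finitely presented module. Pure-projective modules clearly have this property.

We use the following facts from \cite{KS}. The category $\Add M$ is covariantly finite if and only if it is closed under products. In that case each of its objects is pure-injective and is a direct sum of modules with local endomorphism rings. This happens, for instance, if $M$ has finite length over $\End(M)$.

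\begin{theorem}\label{large thm}
\textbf{i)} If $M$ is pure-projective, then $\pC$ is a quotient functor.

\textbf{ii)} If $\pC$ is a quotient functor, then every $C\in\cC$ is locally pure-projective. Moreover, $C$ is pure-projective if it is countably generated, and finitely presented if $\End(C)$ is local.

\textbf{iii)} Assume that $\cC$ is functorially finite, or that $M$ is a direct sum of countably generated modules. Then $\pC$ is a quotient functor if and only if $M$ is pure-projective.
\end{theorem}

The proof is given in Section \ref{proof section}, after a lemma.

\subsection{Tree modules}
Let $\theta$ be an infinite regular cardinal and $(N_\alpha)_{\alpha<\theta}$ a direct system with limit $N$ and canonical maps $\iota_\alpha:N_\alpha\to N$. Call $f:X\to N$ \emph{locally bounded} if for each finite $Y\subseteq X$ there are $\alpha<\theta$ and $f':X\to N_\alpha$ such that $\iota_\alpha f'=f$ on $Y$. This property is preserved by composing with any morphism $X'\to X$. A morphism $\bigoplus X_j\to N$ has it if all its components do.

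The next lemma is a variant of \cite[Theorem 4.2]{S}, and its proof is a short form of \v{S}aroch's argument.

\begin{lem}\label{tree lem}
If every locally bounded morphism factors through $g:E\to N$, then $g$ is a split epimorphism.
\end{lem}
\begin{proof}
Choose a strong limit cardinal $\kappa$ of cofinality $\theta$ which exceeds $\theta$, $|E|$ and all $|N_\alpha|$. Then $\kappa^{<\theta}=\kappa$ and $\kappa^\theta=2^\kappa$. Let $\Theta$ be the set of functions $\theta\to\kappa$. Let $T$ be the set of functions $t:\beta\to\kappa$ with $\beta<\theta$, and put $N_t=N_\beta$. Thus $|\Theta|=2^\kappa$ and $|T|=\kappa$.

For $\eta\in\Theta$, $\alpha<\theta$ and $y\in N_\alpha$ define $[\eta,\alpha,y]\in\prod_{t\in T}N_t$ as follows. Its coordinate at $\eta|_\beta$ is the image of $y$ in $N_\beta$ when $\beta\geq\alpha$, and all other coordinates are zero. The finite sums $x=\sum_i[\eta_i,\alpha_i,y_i]$ form a submodule $L$. For such an $x$ and any $\eta\in\Theta$, the element $\iota_\beta(x_{\eta|_\beta})$ is independent of $\beta$ for large $\beta$, with value
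\[
p_\eta(x)=\sum_{\eta_i=\eta}\iota_{\alpha_i}(y_i).
\]
So the $p_\eta$ are well defined and give an epimorphism $p:L\to N^{(\Theta)}$. If $p(x)=0$, all coordinates of $x$ at sufficiently large levels $\beta$ vanish, so $x$ has fewer than $\theta$ non-zero coordinates. Hence $|\Ker p|\leq\kappa^{<\theta}=\kappa$.

For $Z\subseteq\Theta$ put $f_Z=\sum_{\eta\in Z}p_\eta:L\to N$. We claim that $f_Z$ is locally bounded. Write the elements of a finite set $Y\subseteq L$ as sums as above, and let $\Theta_0$ be the finite set of all $\eta_i$ that occur. Choose $\beta$ above all $\alpha_i$ that occur and such that the restrictions $\eta|_\beta$, $\eta\in\Theta_0$, are distinct. Then $f'(x)=\sum_{\eta\in Z\cap\Theta_0}x_{\eta|_\beta}$ defines a morphism $L\to N_\beta$ with $\iota_\beta f'=f_Z$ on $Y$, as claimed.

Therefore $f_Z=gh_Z$ for some $h_Z:L\to E$. There are $2^{2^\kappa}$ subsets $Z$, and at most $2^\kappa$ maps $\Ker p\to E$. So there are $Z\neq Z'$ such that $h_Z$ and $h_{Z'}$ agree on $\Ker p$, and we may assume that some $\eta$ lies in $Z\setminus Z'$. Write $h_Z-h_{Z'}=hp$ with $h:N^{(\Theta)}\to E$. The restriction of $h$ to the summand indexed by $\eta$ is a section of $g$.
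\end{proof}

\subsection{Proof of Theorem \ref{large thm}}\label{proof section}
\textbf{i)} We verify condition (3) of Theorem \ref{general thm}. Let $A$ be a module and $\xi\in\Ext^1_R(X,A)$. We claim that $\xi$ is $\cC$-exact if and only if $v^*\xi$ is $\cC$-exact for all $v:N\to X$ with $N$ finitely presented.

Necessity is clear. For sufficiency we must show that $c^*\xi=0$ for each $c:M\to X$. As $M$ is pure-projective, it is enough to show that $w^*c^*\xi=0$ for each $w:N\to M$ with $N$ finitely presented. Choose a finitely presented $N'$ and morphisms $e_1:M\to N'$ and $e_2:N'\to M$ with $e_2e_1w=w$. By assumption $(ce_2)^*\xi$ is $\cC$-exact, so $e_1^*(ce_2)^*\xi=0$. Pulling back along $w$ proves the claim.

Write $V^+=\Hom_\Z(V,\mathbb{Q}/\Z)$. For $N$ finitely presented, the functor $X\mapsto\Hom(N,X)^+$ is coherent. Indeed, a presentation of $N$ exhibits it as the cokernel of a morphism between finite sums of the functor $X\mapsto X^+\cong\Hom_R(X,R^+)$. Each character $\chi\in\Ext^1_R(N,A)^+$ defines a morphism
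\[
\Ext^1_R(-,A)\to\Hom(N,-)^+,\qquad\xi\mapsto(v\mapsto\chi(v^*\xi)).
\]
Let $N$ run through representatives of the finitely presented modules, and $\chi$ through the characters vanishing on $\Ext^1_\cC(N,A)$. By the claim, the common kernel of these morphisms is $\Ext^1_\cC(-,A)$. Products of coherent functors on $\Mod(R)$ are coherent, since products of abelian groups are exact. So $\Ext^1_\cC(-,A)$ is the kernel of a morphism of coherent functors, and is coherent.

\medskip
\noindent\textbf{ii)} We first show that, for any direct system $(N_\alpha)_{\alpha<\theta}$ as above, \emph{every morphism $C\to N$ with $C\in\cC$ is locally bounded.}

Let $\Lambda$ be the set of locally bounded morphisms $M\to N$, and $u:M^{(\Lambda)}\to N$ the induced map. It is locally bounded, and a morphism $C\to N$ with $C\in\cC$ is locally bounded if and only if it factors through $u$. Let $F\in\HC$ be the cokernel of $\PP_{M^{(\Lambda)}}\to\pC\PP_N$. Applying \eqref{kernel} to $\pC\PP_N\to F$, we find that
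\[
K(X)=\{f:X\to N\mid fc\text{ is locally bounded for all }c:C\to X\text{ with }C\in\cC\}
\]
is a coherent functor. Let $g\in K(E)$ be a generator. Every locally bounded morphism belongs to $K$, and so factors through $g$. By Lemma \ref{tree lem}, $g$ is a split epimorphism. Hence the identity of $N$ belongs to $K(N)$, which is the assertion.

Next, let $N$ be any module, $h:C\to N$ a morphism with $C\in\cC$, and $Y\subseteq C$ a finite set. We show that $h$ agrees on $Y$ with a morphism factoring through a finitely presented module. Use induction on the least cardinal $\mu$ such that $N$ has a presentation with at most $\mu$ generators and relations. There is nothing to prove if $\mu$ is finite. Otherwise, exhausting the presentation by smaller ones, we write $N$ as the limit of a direct system $(N_\alpha)_{\alpha<\theta}$ of modules with presentations of size less than $\mu$, where $\theta$ is the cofinality of $\mu$. By the previous step, $h$ agrees on $Y$ with $\iota_\alpha h'$ for some $h':C\to N_\alpha$. Now apply the induction hypothesis to $h'$.

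Taking $N=C$ and $h$ the identity shows that $C$ is locally pure-projective.

Suppose that $\End(C)$ is local. Choose $e\in\End(C)$ which fixes a non-zero element and factors through a finitely presented module. Then $1-e$ is not invertible, so $e$ is invertible and $C$ is finitely presented.

Suppose that $C$ is generated by $x_1,x_2,\ldots$. Put $e_0=0$. Choose inductively $e_j\in\End(C)$ which factors through a finitely presented module $F_j$ and fixes $x_1,\ldots,x_j$ as well as the images of $e_1,\ldots,e_{j-1}$. This is possible because those images lie in a finitely generated submodule. The identity of $C$ is the composite of the maps
\[
C\to\bigoplus_{j\geq1}C,\quad x\mapsto(e_jx-e_{j-1}x)_j,\qquad\text{and}\qquad\bigoplus_{j\geq1}C\to C,\quad(y_j)\mapsto\sum_je_{j+1}y_j .
\]
The second map factors through $\bigoplus_jF_{j+1}$, so $C$ is pure-projective.

\medskip
\noindent\textbf{iii)} In either case $M$ is a direct sum of modules which are countably generated or have local endomorphism rings. Apply \textbf{i)} and \textbf{ii)}. \qed

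\begin{example}\label{generic ex}
Let $R$ be the Kronecker algebra over a field $k$. Let $Q$ be the generic module, given by the maps $1,t:k(t)\to k(t)$, and put $M=R\oplus\Dd R\oplus Q$. This module has finite length over its endomorphism ring, so $\cC=\Add M$ is functorially finite. It contains a generator and a cogenerator. But $\End(Q)=k(t)$ is local and $Q$ is not finitely presented, so $\pC$ is not a quotient functor.
\end{example}

\subsection{Applications}
The first application combines Theorems \ref{orthogonal thm} and \ref{large thm}.

\begin{cor}\label{cluster cor}
Suppose that $\cC=\Add M$ satisfies \eqref{orthogonal} for some $n\geq0$, for instance that it is maximal $n$-orthogonal in $\Mod(R)$. Then every object of $\cC$ is a direct sum of finitely presented modules with local endomorphism rings. If $R$ is an artin algebra, then $\cC=\Add M_0$ for a finitely generated module $M_0$.
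\end{cor}
\begin{proof}
By \eqref{orthogonal}, $\cC$ is closed under products. So its objects are pure-injective and are direct sums of modules with local endomorphism rings. By Theorem \ref{orthogonal thm}, $\pC$ is a quotient functor. These summands are therefore finitely presented, by Theorem \ref{large thm}.

For the last assertion we use a standard argument. Suppose that $R$ is an artin algebra and that $M_1,M_2,\ldots\in\cC$ are pairwise non-isomorphic and indecomposable. The pure submodule $\bigoplus M_j$ of $\prod M_j$ is a summand. So $Q=\prod M_j/\bigoplus M_j$ is a non-zero object of $\cC$, and it has a finitely generated indecomposable summand $N$. Let $l:N\to N'$ be left almost split in $\md(R)$, and lift the inclusion $N\to Q$ to $\prod M_j$. With at most one exception, the components $N\to M_j$ factor through $l$. Hence the split monomorphism $N\to Q$ factors through $l$, which is impossible.
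\end{proof}

Let $\lambda$ be an uncountable regular cardinal. A short exact sequence is \emph{$\lambda$-pure} if it stays exact under $\Hom(N,-)$ for all $N$ with fewer than $\lambda$ generators and relations. A module is \emph{$\lambda$-pure-injective} if it is injective with respect to these sequences. Recall that $R$ is left \emph{pure semisimple} if all left modules are pure-projective, or equivalently pure-injective. It is known that this holds as soon as all countably presented modules are pure-projective, see the discussion after \cite[Corollary 4.3]{S}.

\begin{cor}\label{lambda cor}
Every left $R$-module admits a $\lambda$-pure embedding into a $\lambda$-pure-injective module if and only if $R$ is left pure semisimple.
\end{cor}
\begin{proof}
Over a pure semisimple ring every module is pure-injective, hence $\lambda$-pure-injective. Conversely, let $M$ be the direct sum of representatives of the modules with fewer than $\lambda$ generators and relations. The $\cC$-exact sequences are then the $\lambda$-pure ones, and the assumption gives condition (4) of Theorem \ref{general thm}. So $\pC$ is a quotient functor. All countably presented modules belong to $\cC$, and by Theorem \ref{large thm} they are pure-projective.
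\end{proof}

\begin{thebibliography}{AHK}
\bibitem[AB]{AB} J. C. Arias Uribe and E. Backelin, \emph{Higher Auslander-Reiten sequences and $t$-structures}, arXiv preprint, December 2013.
\bibitem[AHK]{AHK} J. Asadollahi, R. Hafezi and M. H. Keshavarz, \emph{Auslander's formula for contravariantly finite subcategories}, arXiv:1701.00073.
\bibitem[Au]{Au} M. Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.
\bibitem[AR]{AR} M. Auslander and I. Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974), 306--366.
\bibitem[AS]{AS} M. Auslander and \O. Solberg, \emph{Relative homology and representation theory I}, Comm. Algebra 21 (1993), 2995--3031.
\bibitem[BJ]{BJ} E. Backelin and O. Jaramillo, \emph{Auslander-Reiten sequences and $t$-structures on the homotopy category of an abelian category}, J. Algebra 339 (2011), 80--96.
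\bibitem[Ch]{Ch} X.-W. Chen, \emph{Homotopy equivalences induced by balanced pairs}, J. Algebra 324 (2010), 2718--2731.
\bibitem[CS]{CS} M. Cort\'es-Izurdiaga and J. \v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.
\bibitem[EN]{EN} R. Ebrahimi and A. Nasr-Isfahani, \emph{Pure semisimple $n$-cluster tilting subcategories}, arXiv:1903.11307.
\bibitem[G]{G} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.
\bibitem[I]{I} O. Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.
\bibitem[KS]{KS} H. Krause and M. Saor\'in, \emph{On minimal approximations of modules}, Contemp. Math. 229 (1998), 227--236.
\bibitem[O]{O} Y. Ogawa, \emph{Recollements for dualizing $k$-varieties and Auslander's formulas}, arXiv:1703.06224.
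\bibitem[S]{S} J. \v{S}aroch, \emph{On the non-existence of right almost split maps}, Invent. Math. 209 (2017), 463--479; arXiv:1504.01631.
\bibitem[ST]{ST} J. \v{S}aroch and J. Trlifaj, \emph{Test sets for factorization properties of modules}, Rend. Sem. Mat. Univ. Padova 144 (2020), 217--238.
\bibitem[W]{W} R. B. Warfield, \emph{Purity and algebraic compactness for modules}, Pacific J. Math. 28 (1969), 699--719.
\end{thebibliography}

\end{document}
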